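\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\CMI}{\mathrm{CMI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
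\newcommand{\bbra}[1]{\langle\!\langle#1|}

\title{An exact formula for the conditional contraction coefficient\\ and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional contraction coefficient measures how much relative entropy a quantum channel must destroy in the presence of arbitrary quantum side information. Hirche, George, Nuradha, and Wilde proved that it equals the contraction coefficient of the conditional mutual information. Both are optimizations over auxiliary systems of unbounded size. We evaluate them for every finite-dimensional channel. Their common value is $1-\beta$, where $\beta$ is a harmonic-mean analogue of the Doeblin coefficient, given by a semidefinite program in the Choi operator. The complete contraction coefficient has the same value, which rules out a suggested separation, and a reference of dimension $|A|^2$ suffices for input system $A$. The number $\beta$ is multiplicative under tensor products, and it is positive exactly when the channel has a replacer component. For the qubit depolarizing channel the coefficient is $3(1-p)^2/(3-2p)$, and we prove that it strictly exceeds the mutual information coefficient. We also separate the complete and conditional coefficients of the trace distance, and we sharpen known bounds for quantum networks and memories.
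\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A quantum channel $\cN_{A\to B}$ cannot increase the relative entropy $D$ of two states. The contraction coefficient $\eta_D(\cN)$ is the best factor by which it is guaranteed to reduce it. In a network, the channel acts on one part of a larger state, and the guarantee has to hold in the presence of a reference system $R$. Two coefficients have been proposed for this setting. For a divergence $\mathbb D$, the \emph{complete} coefficient~\cite{GHNW} and the \emph{conditional} coefficient~\cite{HGNW} are
\begin{align}
\eta^c_{\mathbb D}(\cN)&\coloneqq\sup_{R,\ \rho_R=\sigma_R}\frac{\mathbb D(\cN(\rho_{RA})\|\cN(\sigma_{RA}))}{\mathbb D(\rho_{RA}\|\sigma_{RA})},\\
\eta^\Delta_{\mathbb D}(\cN)&\coloneqq\sup_{R,\ \rho,\,\sigma}\frac{\mathbb D(\cN(\rho_{RA})\|\cN(\sigma_{RA}))-\mathbb D(\rho_R\|\sigma_R)}{\mathbb D(\rho_{RA}\|\sigma_{RA})-\mathbb D(\rho_R\|\sigma_R)}.
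\end{align}
The mutual information and the conditional mutual information (CMI) have coefficients of their own~\cite{CKB},
\begin{equation}
\eta_{\MI}(\cN)\coloneqq\sup_{\rho_{CA}}\frac{I(C:B)}{I(C:A)},\qquad
\eta_{\CMI}(\cN)\coloneqq\sup_{\rho_{RCA}}\frac{I(C:B|R)}{I(C:A|R)}.
\end{equation}
The central result of Hirche, George, Nuradha, and Wilde~\cite{HGNW} is the equality in the chain
\begin{equation}\label{eq:chain}
\eta_D\le\eta_{\MI}\le\eta^c_D\le\eta^\Delta_D=\eta_{\CMI}\le1-\alpha_+,
\end{equation}
where $\alpha_+$ is a quantum Doeblin coefficient~\cite{Hir24}.

This equality identifies two quantities without evaluating either. For the qubit depolarizing channel at $p=1/2$, the bounds of~\cite{HGNW} place them between $0.2881$ and $1/2$. That paper asks whether the second and third inequalities in~\eqref{eq:chain} can be strict, and it describes strictness of the third as a natural conjecture. Chen, Kato, and Brand\~ao~\cite{CKB} had earlier pointed out that no bound on the auxiliary dimensions was known.

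The closest subsequent work concerns the completely less noisy order of~\cite{HRS}, because $1-\eta^\Delta_D(\cN)$ is the largest erasure probability at which an erasure channel dominates $\cN$ in that order~\cite[Sec.~3.4]{HGNW}. Zhu and Wang~\cite{ZW} gave a sufficient condition for the order, namely the existence of a variance-dominating signed lift of observables. Hirche~\cite{Hir26} characterized the existence of such lifts by a $\chi^2$-type comparison. Iyer et al.~\cite{IGAMS} derived necessary conditions, for a channel and its complement, by using an auxiliary system to extract Fisher informations from the relative entropy. A sharp comparison in the reverse direction, with a binary pure-state channel dominating an erasure channel, appears in~\cite{QKD}. Complete contraction towards a fixed equilibrium, which is a different quantity, is estimated in~\cite{GR,GG}. To our knowledge, none of these works determines $\eta^c_D$ or $\eta^\Delta_D$ for a general channel.

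\subsection{Summary of contributions}

Our main result, Theorem~\ref{thm:main}, is that every finite-dimensional channel satisfies
\begin{equation}\label{eq:intro-main}
\eta^c_D(\cN)=\eta^\Delta_D(\cN)=\eta_{\CMI}(\cN)=1-\beta(\cN).
\end{equation}
If the Choi operator $\Gamma_{AB}$ of $\cN$ is invertible, then
\begin{equation}
\beta(\cN)=\min_{\omega_A}\Tr\Big[\big(\Tr_A[(\omega_A\otimes I_B)\Gamma^{-1}]\big)^{-1}\Big],
\end{equation}
with the minimum taken over states. Definition~\ref{def:beta} covers singular $\Gamma$, and in all cases $\beta$ is the value of a semidefinite program (SDP). Thus the third inequality in~\eqref{eq:chain} is never strict. A reference of dimension $|A|^2$ suffices in all three optimizations.

The formula has several consequences. First, we show that $\alpha_+\le\beta\le|A|^2\alpha_+$. Doeblin's condition $\alpha_+>0$, known to be sufficient for strict contraction of the CMI, is therefore also necessary. Second, the coefficients obey an exact product rule,
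\begin{equation}
1-\eta_{\CMI}(\cN_1\otimes\cN_2)=\big(1-\eta_{\CMI}(\cN_1)\big)\big(1-\eta_{\CMI}(\cN_2)\big).
\end{equation}
Third, for the qubit depolarizing channel with $0<p<1$ we decide every relation in~\eqref{eq:chain}:
\begin{equation}\label{eq:intro-depol}
\eta_D=(1-p)^2<\frac{2(1-p)^2}{2-p}\le\eta_{\MI}<\eta^c_D=\eta^\Delta_D=\frac{3(1-p)^2}{3-2p}<1-p.
\end{equation}
Finally, we give a classical channel whose complete and conditional trace distance coefficients differ. This is the separation for a faithful divergence requested in~\cite[Sec.~9]{HGNW}. The same channel shows that the complete hockey-stick coefficient need not be nonincreasing in its parameter.

The upper bound in~\eqref{eq:intro-main} uses the signed-lift idea of~\cite{ZW} and the variational method of Lesniewski and Ruskai~\cite{LR}. The lower bound uses logarithmic singularities of the entropy, which Siddhu~\cite{Sid} developed as a tool for quantum capacities. Our contribution is the construction of an optimal lift and of states that match it.

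\subsection{Paper organization}

Section~\ref{sec:beta} defines $\beta$ and derives its SDP. Section~\ref{sec:main} proves~\eqref{eq:intro-main} and works out examples. Tensor products are treated in Section~\ref{sec:tensor}, the trace distance and hockey-stick divergences in Section~\ref{sec:hockey}, and applications in Section~\ref{sec:apps}. Section~\ref{sec:concl} lists open problems. Appendix~\ref{app} proves two standard facts about entropy in the form we need.

\section{A harmonic Doeblin coefficient}\label{sec:beta}

\subsection{Notation}

All systems are finite dimensional and logarithms are natural. We write $d=|A|$ and $\pi=I_A/d$, and we omit identity maps on reference systems. Suprema of ratios run over states with a finite, positive denominator, and are zero if there are none. For $M\ge0$ we put $S(M)=-\Tr[M\ln M]$. Averaging over the $d^2$ Weyl unitaries on $A$, one of which is the identity, gives
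\begin{equation}\label{eq:twirl}
M_{AB}\le d\,I_A\otimes\Tr_AM_{AB}\qquad\text{for }M_{AB}\ge0.
\end{equation}

Fix Kraus operators $N_k$ of $\cN$ and the isometry $V=\sum_kN_k\otimes\ket k_E$. For an operator $L\colon A\to B$, let $\kket L=\sum_i\ket i\otimes L\ket i$. The Choi operator is $\Gamma=\sum_k\kket{N_k}\bbra{N_k}$, and $\Gamma^{-1}$ denotes its inverse on its support. The Doeblin coefficient is
\begin{equation}
\alpha_+(\cN)=\max\{\Tr H:\ H\ge0,\ I_A\otimes H\le\Gamma\}.
\end{equation}
It is the largest weight with which a replacer channel $\cR_\tau(X)=\Tr[X]\tau$ can occur in a convex decomposition of $\cN$~\cite{Hir24}.

\subsection{Definition and semidefinite program}

Consider the subspace
\begin{equation}
B_0\coloneqq\{b\in B:\ a\otimes b\in\supp\Gamma\text{ for all }a\in A\},
\end{equation}
and let $\Pi$ be its projector. For a state $\omega$ on $A$, define an operator on $B_0$ by
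\begin{equation}
G_\omega\coloneqq\Pi\,\Tr_A[(\omega\otimes I)\Gamma^{-1}]\,\Pi .
\end{equation}
Diagonalizing $\omega$ shows that $G_\omega\ge\Pi/\|\Gamma\|_\infty$. Hence $\Tr G_\omega^{-1}$ is a continuous function of $\omega$.

\begin{definition}\label{def:beta}
The \emph{harmonic Doeblin coefficient} of $\cN$ is
\begin{equation}
\beta(\cN)\coloneqq\min_\omega\Tr G_\omega^{-1}.
\end{equation}
If $B_0=\{0\}$, the trace is zero and $\beta(\cN)=0$.
\end{definition}

For a Hermitian operator $H$ supported on $B_0$, put
\begin{equation}
K(H)\coloneqq\Tr_B[(I\otimes H)\Gamma^{-1}(I\otimes H)],\qquad\text{so that}\qquad\Tr[\omega K(H)]=\Tr[HG_\omega H].
\end{equation}

\begin{lemma}\label{lem:dual}
Write $\beta=\beta(\cN)$.
\begin{enumerate}
\item Every Hermitian $H$ supported on $B_0$ satisfies $2\Tr H-\|K(H)\|_\infty\le\beta$.
\item There is $H\ge0$ supported on $B_0$ with $\Tr H=\beta$ and $K(H)\le\beta I_A$.
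\end{enumerate}
\end{lemma}

\begin{proof}
If $B_0=\{0\}$, both claims hold with $H=0$. Otherwise let $\omega_*$ be a minimizer and put $G=G_{\omega_*}$. The first claim follows from
\[
0\le\Tr[(H-G^{-1})G(H-G^{-1})]=\Tr[\omega_*K(H)]-2\Tr H+\beta .
\]
For the second, take $H=G^{-1}$. For every state $\omega$, minimality of $\omega_*$ gives
\[
0\le\frac{d}{ds}\Tr G^{-1}_{(1-s)\omega_*+s\omega}\Big|_{s=0}=-\Tr[H(G_\omega-G)H]=\beta-\Tr[\omega K(H)].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sdp}
The coefficient $\beta(\cN)$ is the value of the following SDP in Hermitian operators $H_B$, $M_{AB}$ and a real number $\mu$:
\begin{equation}\label{eq:sdp}
\beta(\cN)=\max\left\{2\Tr H-\mu:\ \begin{pmatrix}\Gamma&I\otimes H\\ I\otimes H&M\end{pmatrix}\ge0,\ \ \Tr_BM\le\mu I_A\right\}.
\end{equation}
If $B_0\neq\{0\}$, then also
\begin{equation}\label{eq:geom}
1/\beta(\cN)=\min_\tau\|K(\tau)\|_\infty ,
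\end{equation}
where $\tau$ ranges over states supported on $B_0$.
\end{proposition}

\begin{proof}
By the Schur complement criterion, the block matrix is positive semidefinite if and only if $H$ is supported on $B_0$ and $M\ge(I\otimes H)\Gamma^{-1}(I\otimes H)$. The least feasible $\mu$ for such an $H$ is $\|K(H)\|_\infty$, so~\eqref{eq:sdp} follows from Lemma~\ref{lem:dual}. Part~1 of that lemma with $H=\tau/\|K(\tau)\|_\infty$ gives $\|K(\tau)\|_\infty\ge1/\beta$. The state $\tau=H/\beta$ from part~2 gives equality.
\end{proof}

\begin{remark}
The quantity $\ln\|K(\tau)\|_\infty$ is the geometric R\'enyi channel divergence $\widehat D_2(\cR_\tau\|\cN)$ of Fang and Fawzi~\cite{FF}. Thus $-\ln\beta(\cN)=\min_\tau\widehat D_2(\cR_\tau\|\cN)$. The same expression with the max-relative entropy gives $-\ln\alpha_+(\cN)$.
\end{remark}

\subsection{Comparison with the Doeblin coefficient}

\begin{proposition}\label{prop:doeblin}
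For every channel, $\alpha_+(\cN)\le\beta(\cN)\le d^2\alpha_+(\cN)$.
\end{proposition}

\begin{proof}
Suppose $0\le I\otimes H\le\Gamma$. Then $H$ is supported on $B_0$ and $(I\otimes H)\Gamma^{-1}(I\otimes H)\le I\otimes H$. Hence $\|K(H)\|_\infty\le\Tr H$, and Lemma~\ref{lem:dual} gives $\Tr H\le\beta$.

For the second inequality we may assume $B_0\ne\{0\}$. By~\eqref{eq:twirl},
\[
(I\otimes\Pi)\Gamma^{-1}(I\otimes\Pi)\le d^2\,I\otimes G_\pi.
\]
So $H=G_\pi^{-1}/d^2$ satisfies $\|\Gamma^{-1/2}(I\otimes H^{1/2})\|_\infty\le1$. Since $H$ is supported on $B_0$, this means $I\otimes H\le\Gamma$. Therefore $\alpha_+\ge\Tr G_\pi^{-1}/d^2\ge\beta/d^2$.
\end{proof}

\section{Contraction of the relative entropy}\label{sec:main}

Throughout this section, $\beta=\beta(\cN)$. We derive the upper bound from Lemma~\ref{lem:dual} and the lower bound from Definition~\ref{def:beta}.

\subsection{The upper bound}

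We begin with a refinement of the Kadison--Schwarz inequality. An operator $Z$ on $R$ is identified with $Z\otimes I_A$.

\begin{lemma}\label{lem:schwarz}
We have $\beta\le1$. For every system $R$ and every operator $X$ on $RB$, there are operators $Y$ on $RA$ and $Z$ on $R$ such that
\begin{align}
\cN^\dagger(X)&=(1-\beta)Y+\beta Z,\label{eq:s0}\\
\cN^\dagger(X^\dagger X)&\ge(1-\beta)Y^\dagger Y+\beta Z^\dagger Z,\label{eq:s1}\\
\cN^\dagger(XX^\dagger)&\ge(1-\beta)YY^\dagger+\beta ZZ^\dagger.\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
If $\beta=0$, take $Y=\cN^\dagger(X)$ and $Z=0$, and use the Kadison--Schwarz inequality. Now let $\beta>0$ and take $H$ from part~2 of Lemma~\ref{lem:dual}. Define operators $L_k\colon A\to B$ and $W\colon A\to BE$ by
\[
\kket{L_k}=(I\otimes H)\Gamma^{-1}\kket{N_k},\qquad W=\sum_kL_k\otimes\ket k_E .
\]
Since $H$ is supported on $B_0$, we have $\sum_k\kket{N_k}\bbra{L_k}=\Gamma\Gamma^{-1}(I\otimes H)=I\otimes H$. Blockwise, this says $\sum_kN_k\ket i\bra jL_k^\dagger=\delta_{ij}H$. It follows that
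\begin{equation}\label{eq:WXV}
W^\dagger(X\otimes I_E)V=\beta Z,\qquad\text{where}\quad Z\coloneqq\beta^{-1}\Tr_B[(I_R\otimes H)X].
\end{equation}
In particular, $W^\dagger V=\beta I$. Moreover,
\[
(W^\dagger W)^T=\Tr_B\sum_k\kket{L_k}\bbra{L_k}=K(H)\le\beta I.
\]
The operator $F=W-\beta V$ therefore satisfies
\[
V^\dagger F=0,\qquad F^\dagger F=W^\dagger W-\beta^2I\le\beta(1-\beta)I .
\]
This proves $\beta\le1$. If $\beta=1$, then $F=0$ and $\cN^\dagger(X)=Z$, and the claim holds with $Y=0$ by the Kadison--Schwarz inequality.

Let $0<\beta<1$. The contractions $V$ and $F/\sqrt{\beta(1-\beta)}$ have orthogonal ranges, so
\[
VV^\dagger+\frac{FF^\dagger}{\beta(1-\beta)}\le I_{BE}.
\]
Multiply this inequality by $(X\otimes I_E)V$ on the right and by its adjoint on the left. By~\eqref{eq:WXV}, $F^\dagger(X\otimes I_E)V=\beta(Z-\cN^\dagger(X))$. Writing $|T|^2=T^\dagger T$, we obtain
\begin{equation}\label{eq:KS}
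\cN^\dagger(X^\dagger X)\ge|\cN^\dagger(X)|^2+\frac{\beta}{1-\beta}\,|\cN^\dagger(X)-Z|^2 .
\end{equation}
Define $Y$ by~\eqref{eq:s0}. The right-hand side of~\eqref{eq:KS} is then
\[
|(1-\beta)Y+\beta Z|^2+\beta(1-\beta)|Y-Z|^2=(1-\beta)|Y|^2+\beta|Z|^2,
\]
which proves~\eqref{eq:s1}. Because $H$ is Hermitian, replacing $X$ by $X^\dagger$ replaces $Y$ and $Z$ by their adjoints. This gives~\eqref{eq:s2}.
\end{proof}

\begin{proposition}\label{prop:upper}
For all states $\rho_{RA}$ and $\sigma_{RA}$ with $D(\rho_{RA}\|\sigma_{RA})<\infty$,
\begin{equation}\label{eq:upper}
D(\cN(\rho_{RA})\|\cN(\sigma_{RA}))\le(1-\beta)D(\rho_{RA}\|\sigma_{RA})+\beta D(\rho_R\|\sigma_R).
\end{equation}
\end{proposition}

\begin{proof}
For $0<t<1$, let $Q_t(\rho,\sigma)=\sup_Xq_t(X;\rho,\sigma)$, where
\begin{equation}\label{eq:qt}
q_t(X;\rho,\sigma)\coloneqq2\operatorname{Re}\Tr[X^\dagger(\rho-\sigma)]-t\Tr[\rho XX^\dagger]-(1-t)\Tr[\sigma X^\dagger X].
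\end{equation}
Given $X$ on $RB$, take $Y$ and $Z$ from Lemma~\ref{lem:schwarz}. Applying~\eqref{eq:s0}, \eqref{eq:s2}, and~\eqref{eq:s1} to the three terms in turn gives
\[
q_t(X;\cN(\rho),\cN(\sigma))\le(1-\beta)\,q_t(Y;\rho,\sigma)+\beta\,q_t(Z;\rho_R,\sigma_R).
\]
Hence $Q_t(\cN(\rho),\cN(\sigma))\le(1-\beta)Q_t(\rho,\sigma)+\beta Q_t(\rho_R,\sigma_R)$. By Lemma~\ref{lem:resolvent}, integrating against $(1-t)\,dt$ yields~\eqref{eq:upper}.
\end{proof}

\subsection{The lower bound}

We now construct states for which~\eqref{eq:upper} is asymptotically tight. They encode one bit in the sign of a weak coherence between two sectors of the reference. The reference alone carries no information about this bit.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and let $\omega$ be a full-rank state on $A$. There are states $\rho^+_{RA}$ and $\rho^-_{RA}$, depending on $\eps>0$, with $|R|=d^2$ and $\rho^+_R=\rho^-_R$, such that for $\sigma=(\rho^++\rho^-)/2$,
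\begin{equation}\label{eq:lower}
\lim_{\eps\to0}\frac{D(\cN(\rho^+)\|\cN(\sigma))}{D(\rho^+\|\sigma)}\ge1-\Tr G_\omega^{-1}.
\end{equation}
The ratio in~\eqref{eq:lower} equals $I(U:B|R)/I(U:A|R)$, where $U$ is a uniform bit selecting $\rho^\pm$.
\end{proposition}

\begin{proof}
\emph{The states.} Choose a basis $y_1,\dots,y_d$ of $A$, not normalized, such that $\sum_l\proj{\bar y_l}=\omega$. The bar denotes complex conjugation in the basis used to define $\Gamma$. Let $P$ be a $d$-dimensional system. Extend the unit vector $\ket{\psi_0}=\sum_l\ket{y_l}_A\ket l_P$ to an orthonormal basis $\psi_0,\dots,\psi_{d^2-1}$ of $AP$. Put
\[
\ket\xi=\sum_{j=1}^{d^2-1}\ket j_R\ket{\psi_j}_{AP},\qquad
\ket{\xi^\pm}=\ket\xi\pm\sqrt\eps\,\ket0_R\ket{\psi_0}_{AP},\qquad
\rho^\pm=\frac1n\Tr_P\proj{\xi^\pm},
\]
where $n=d^2-1+\eps$. Both marginals on $R$ equal $\operatorname{diag}(\eps,1,\dots,1)/n$, so $I(U:R)=0$. The reflection $I-2\proj0$ on $R$ exchanges $\rho^+$ and $\rho^-$ and fixes $\sigma$. Consequently,
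\begin{equation}\label{eq:holevo}
D(\cN(\rho^+)\|\cN(\sigma))=S(\cN(\sigma))-S(\cN(\rho^+))=I(U:B|R).
\end{equation}
The same identities hold with the identity channel in place of $\cN$.

\emph{The entropies.} Define positive semidefinite operators on $EP$ by
\[
M_0=\Tr_B\big[V(I_{AP}-\proj{\psi_0})V^\dagger\big],\qquad M_1=\Tr_B\big[V\proj{\psi_0}V^\dagger\big].
\]
The vector $V\ket{\xi^+}$ has marginals $n\cN(\rho^+)$ on $RB$ and $M_0+\eps M_1$ on $EP$. Therefore
\[
S(n\cN(\rho^+))=S(M_0+\eps M_1).
\]
The operator $n\cN(\sigma)$ is a direct sum of two blocks. One is the $RB$ marginal of $V\ket\xi$, which has entropy $S(M_0)$. The other is $\eps$ times a state that does not depend on $\eps$. Therefore
\[
S(n\cN(\sigma))=S(M_0)+\eps\ln(1/\eps)+O(\eps).
\]
Let $\kappa$ be the trace of the compression of $M_1$ to $\ker M_0$. Since $S(n\nu)=nS(\nu)-n\ln n$ for every state $\nu$, Eq.~\eqref{eq:holevo} and Lemma~\ref{lem:singular} give
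\begin{equation}\label{eq:asym}
nD(\cN(\rho^+)\|\cN(\sigma))=(1-\kappa)\,\eps\ln(1/\eps)+O(\eps).
\end{equation}
For the identity channel, $E$ is trivial and $M_0=dI_P-\Tr_A\proj{\psi_0}$ is positive definite. So~\eqref{eq:asym} holds for $D(\rho^+\|\sigma)$ with $\kappa=0$. The limit in~\eqref{eq:lower} thus equals $1-\kappa$.

\emph{The bound on $\kappa$.} Let $e\in\ker M_0$. For every $b\in B$, the vector $V^\dagger(b\otimes e)\in AP$ is then a multiple of $\psi_0$. So there is a unique $h=h(e)\in B$, depending antilinearly on $e$, such that
\begin{equation}\label{eq:kernel}
V^\dagger(b\otimes e)=\langle h|b\rangle\,\psi_0\qquad\text{for all }b\in B.
\end{equation}
Summing over an orthonormal basis of $B$ gives $\bra eM_1\ket e=\|h\|^2$.

Write $e=\sum_{k,l}\overline{c_{kl}}\,\ket k_E\ket l_P$. Then~\eqref{eq:kernel} says that $\sum_kc_{kl}N_k=\ket h\bra{y_l}$ for every $l$. Equivalently,
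\[
\bar y_l\otimes h=Jc_l,\qquad\text{where}\quad J=\sum_k\kket{N_k}\bra k,\quad c_l=\sum_kc_{kl}\ket k .
\]
Since $JJ^\dagger=\Gamma$ and the vectors $\bar y_l$ span $A$, we have $h\in B_0$. Since $J^\dagger\Gamma^{-1}J$ is a projector,
\begin{equation}\label{eq:norm}
\|e\|^2=\sum_l\|c_l\|^2\ge\sum_l\bra{\bar y_l\otimes h}\Gamma^{-1}\ket{\bar y_l\otimes h}=\bra hG_\omega\ket h .
\end{equation}
Take an orthonormal basis $e_1,\dots,e_m$ of $\ker M_0$, and let $T=\sum_j\ket{h(e_j)}\bra j$, a linear map from $\mathbb C^m$ to $B_0$. Applying~\eqref{eq:norm} to $e=\sum_j\bar z_je_j$ for arbitrary $z\in\mathbb C^m$ shows that $\|G_\omega^{1/2}T\|_\infty\le1$. Hence $TT^\dagger\le G_\omega^{-1}$, and
\[
\kappa=\sum_j\|h(e_j)\|^2=\Tr[TT^\dagger]\le\Tr G_\omega^{-1}.\qedhere
\]
\end{proof}

\subsection{The exact formula}

\begin{theorem}\label{thm:main}
For every quantum channel $\cN_{A\to B}$,
\begin{equation}
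\eta^c_D(\cN)=\eta^\Delta_D(\cN)=\eta_{\CMI}(\cN)=1-\beta(\cN).
\end{equation}
Each supremum is unchanged if it is restricted to $|R|=|A|^2$. In the supremum defining $\eta_{\CMI}$, one may also require $C$ to be a uniform classical bit independent of $R$.
\end{theorem}

\begin{proof}
If $d=1$, then $\beta=1$ and all three coefficients vanish, so let $d\ge2$. Proposition~\ref{prop:upper} gives $\eta^c_D\le\eta^\Delta_D\le1-\beta$. As in~\cite[Sec.~3.1]{HGNW}, applying~\eqref{eq:upper} to the pair $\rho_{CRA}$, $\rho_C\otimes\rho_{RA}$ with reference $CR$ gives $I(C:B|R)\le(1-\beta)I(C:A|R)$.

Conversely, Proposition~\ref{prop:lower} shows that each of the three suprema, with the stated restrictions, is at least $1-\Tr G_\omega^{-1}$ for every full-rank $\omega$. By continuity, the infimum of $\Tr G_\omega^{-1}$ over full-rank states is $\beta$.
\end{proof}

Together with Proposition~\ref{prop:doeblin}, the theorem characterizes strict contraction.

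\begin{corollary}\label{cor:strict}
The following are equivalent: (i) $\eta_{\CMI}(\cN)<1$; (ii) $\alpha_+(\cN)>0$; (iii) there is a nonzero $b\in B$ such that $\ket b\bra a$ lies in the span of the Kraus operators of $\cN$ for every $a\in A$.
\end{corollary}

\begin{proof}
Condition (iii) says that $B_0\neq\{0\}$, which is equivalent to $\beta>0$.
\end{proof}

\begin{remark}[Partial orders]
Let $\cE_\epsilon$ be the erasure channel with erasure probability $\epsilon$. It is completely less noisy than $\cN$ precisely when~\eqref{eq:upper} holds with $\epsilon$ in place of $\beta$. By Theorem~\ref{thm:main}, this happens if and only if $\epsilon\le\beta$. In Lemma~\ref{lem:schwarz}, the map $X\mapsto Y\oplus Z$ is a signed lift of $\cN$ through $\cE_\beta$ in the sense of~\cite{ZW,Hir26}. Composing it with the adjoint of a degrading map gives a lift through $\cE_\epsilon$ for each $\epsilon<\beta$. So the sufficient condition of Zhu and Wang is also necessary when the dominating channel is an erasure channel.
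\end{remark}

\subsection{Examples}\label{sec:examples}

\paragraph{Weyl and depolarizing channels.}
Let $d\ge2$, and let $\cN$ apply the $g$th of the $d^2$ Weyl unitaries with probability $q_g$. Then $\Gamma=d\sum_gq_g\Phi_g$, where the $\Phi_g$ are orthogonal maximally entangled states. If some $q_g$ vanishes, then $B_0=\{0\}$ and $\beta=0$. Otherwise, both marginals of $\Gamma^{-1}$ equal $cI$ with $c=d^{-2}\sum_gq_g^{-1}$. The choice $\omega=\pi$ gives $\beta\le d^2/c$, and the choice $\tau=\pi$ in~\eqref{eq:geom} gives $\beta\ge d^2/c$. Hence
\begin{equation}
\beta(\cN)=\frac{d^4}{\sum_gq_g^{-1}},\qquad\text{whereas}\qquad\alpha_+(\cN)=d^2\min_gq_g .
\end{equation}
The minimum in the Doeblin coefficient is thus replaced by a harmonic mean. Letting a single $q_g$ tend to zero shows that the factor $d^2$ in Proposition~\ref{prop:doeblin} is optimal. For the depolarizing channel $\cD_p=(1-p)\,\mathrm{id}+p\,\cR_\pi$, we obtain
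\begin{equation}\label{eq:depol}
\eta^c_D(\cD_p)=\eta^\Delta_D(\cD_p)=\eta_{\CMI}(\cD_p)=\frac{(1-p)^2}{1-p+p/(d^2-1)} .
\end{equation}

\paragraph{Classical channels.}
For a stochastic matrix $W(y|x)$, regarded as a channel that measures its input,
\begin{equation}\label{eq:classical}
\beta(W)=\min_\omega\sum_y\Big(\sum_x\frac{\omega(x)}{W(y|x)}\Big)^{-1}.
\end{equation}
Here $\omega$ is a probability distribution, and the outer sum runs over those $y$ with $W(y|x)>0$ for all $x$. For strictly positive $W$, the formula of Ordentlich and Polyanskiy~\cite{OP} says that $1-\eta_D(W)$ is the same minimum over distributions supported on two points. Quantum side information removes exactly this restriction.

The effect can be large. For $q\ge3$, consider the channel on $q$ symbols given by
\begin{equation}\label{eq:exclusion}
W_q(y|x)=\frac{1-\delta_{xy}}{q-1}.
\end{equation}
With classical side information, its coefficient is at most its Dobrushin coefficient $1/(q-1)$; see~\cite{PW}. But the outer sum in~\eqref{eq:classical} is empty, so $\eta_{\CMI}(W_q)=1$.

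\paragraph{Amplitude damping.}
For damping parameter strictly between $0$ and $1$, the Kraus operators span a two-dimensional space that contains an invertible operator. This space cannot contain $\{\ket b\bra a:a\in A\}$, which for $b\neq0$ is a two-dimensional space of singular operators. Hence $\eta_{\CMI}=1$, however strong the damping. The channel has trivial correctable algebra, because the products $N_j^\dagger N_k$ generate all $2\times2$ matrices. Chen, Kato, and Brand\~ao~\cite{CKB} proved that such channels strictly decrease the CMI, and they conjectured a quantitative version. The example rules out any version with a factor below one that depends only on the channel.

\subsection{Separation from the mutual information coefficient}

We next show that the second inequality in~\eqref{eq:chain} is strict for depolarizing channels. Fix $d\ge2$ and $0<p<1$, and put
\[
\lambda=1-p,\qquad\theta(c)=\frac{\lambda^2}{\lambda+p/c},\qquad c_t=\min\{d+t(d^2-d),\ d^2-1\}.
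\]
The function $\theta$ is strictly increasing, and~\eqref{eq:depol} reads $\eta^c_D(\cD_p)=\theta(d^2-1)$.

\begin{proposition}\label{prop:MI}
With this notation,
\begin{equation}
\theta(d)\le\eta_{\MI}(\cD_p)\le\int_0^1\theta(c_t)\,dt<\eta^c_D(\cD_p).
\end{equation}
\end{proposition}

\begin{proof}
The last inequality holds because $c_0=d<d^2-1$.

For the upper bound we use the metric comparison method of Gao and Rouz\'e. For $\nu>0$ and Hermitian $T$, let $g_\nu(T)=\int_0^\infty\Tr[T(\nu+s)^{-1}T(\nu+s)^{-1}]\,ds$. We have $g_{c\nu}=g_\nu/c$, and $g_{\nu'}\le g_\nu$ whenever $\nu'\ge\nu$. For full-rank states,
\begin{equation}\label{eq:bkm}
D(\nu_1\|\nu_0)=\int_0^1(1-t)\,g_{\nu_t}(\nu_1-\nu_0)\,dt,\qquad\nu_t=t\nu_1+(1-t)\nu_0 ;
\end{equation}
see~\cite[Sec.~2]{GR}. By continuity it suffices to consider a full-rank $\rho_{CA}$. Take $\nu_1=\rho_{CA}$, $\nu_0=\rho_C\otimes\rho_A$, and $T=\nu_1-\nu_0$. Since $\Tr_AT=0$, we have $\cD_p(T)=\lambda T$. We claim that
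\begin{equation}\label{eq:local}
g_{\cD_p(\nu_t)}(\lambda T)\le\theta(c_t)\,g_{\nu_t}(T).
\end{equation}
By~\eqref{eq:twirl} and $\rho_A\le I$, we have $\nu_t\le c\,\rho_C\otimes\pi$ for $c=d+t(d^2-d)$. Hence
\[
\cD_p(\nu_t)=\lambda\nu_t+p\,\rho_C\otimes\pi\ge(\lambda+p/c)\,\nu_t,
\]
which gives~\eqref{eq:local} with the factor $\theta(c)$. For the factor $\theta(d^2-1)$, apply~\eqref{eq:depol} to the states $\nu_t+sT$ and $\nu_t$, which have the same marginal on $C$. Then let $s\to0$, using $D(\nu+sT\|\nu)=s^2g_\nu(T)/2+o(s^2)$. This proves the claim.

The weight $w(t)=(1-t)g_{\nu_t}(T)=g_{\nu_t/(1-t)}(T)$ is nonincreasing, while $\theta(c_t)$ is nondecreasing. By~\eqref{eq:bkm}, \eqref{eq:local}, and Chebyshev's integral inequality,
\[
I(C:B)\le\int_0^1\theta(c_t)w(t)\,dt\le\Big(\int_0^1\theta(c_t)\,dt\Big)I(C:A).
\]

For the lower bound, take a full-rank state $\zeta=\sum_iz_i\proj i$ on $A$, a number $\delta>0$ with $\delta^2<z_0z_1$, and the state
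\[
\rho_{CA}=\frac{1}{1+\eps}\Big[(\proj0+\eps\proj1)\otimes\zeta+\delta\sqrt\eps\,(\ket{00}\bra{11}+\ket{11}\bra{00})\Big].
\]
Its diagonal part is $\rho_C\otimes\rho_A$. The only nondiagonal block inside the brackets has eigenvalues $z_0+O(\eps)$ and $\eps(z_1-\delta^2/z_0)+O(\eps^2)$. Therefore
\[
I(C:A)=(\delta^2/z_0)\,\eps\ln(1/\eps)+O(\eps).
\]
The output has the same form, with $\lambda\zeta+p\pi$ in place of $\zeta$ and $\lambda\delta$ in place of $\delta$. So $I(C:B)/I(C:A)$ tends to $\lambda^2z_0/(\lambda z_0+p/d)$ as $\eps\to0$. Letting $z_0\to1$ gives $\theta(d)$.
\end{proof}

For qubits it is known that $\eta_D(\cD_p)=(1-p)^2$~\cite{HRS}, so this completes the proof of~\eqref{eq:intro-depol}. At $p=1/2$ the values are
\[
\eta_D=\tfrac14,\qquad\tfrac13\le\eta_{\MI}\le\tfrac7{16}-\tfrac14\ln\tfrac43<0.366,\qquad\eta^c_D=\eta^\Delta_D=\tfrac38 .
\]

\section{On tensorization}\label{sec:tensor}

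Polyanskiy and Wu~\cite{PW} bounded the contraction coefficient of $n$ parallel uses of a classical channel by $1-(1-\eta)^n$. Its quantum extension in~\cite[Sec.~6.1]{HGNW} is $\eta_{\MI}(\cN^{\otimes n})\le1-(1-\eta^\Delta_D(\cN))^n$. For the coefficients of Theorem~\ref{thm:main}, this bound becomes an equality.

\begin{theorem}\label{thm:tensor}
For all channels $\cN_1$ and $\cN_2$,
\begin{equation}
\beta(\cN_1\otimes\cN_2)=\beta(\cN_1)\,\beta(\cN_2).
\end{equation}
In particular, $\eta(\cN^{\otimes n})=1-(1-\eta(\cN))^n$ for each $\eta\in\{\eta^c_D,\eta^\Delta_D,\eta_{\CMI}\}$.
\end{theorem}

\begin{proof}
The Choi operator of the product is $\Gamma_1\otimes\Gamma_2$. We first check that its subspace $B_0$ equals $B_{1,0}\otimes B_{2,0}$. The inclusion $\supseteq$ is immediate. Conversely, let $b\in B_0$. Contracting $a_1\otimes a_2\otimes b\in\supp\Gamma_1\otimes\supp\Gamma_2$ with product vectors on $A_2B_2$ shows that $b\in B_{1,0}\otimes B_2$. By symmetry, $b\in B_1\otimes B_{2,0}$, and the inclusion $\subseteq$ follows.

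Thus $G_{\omega_1\otimes\omega_2}=G_{\omega_1}\otimes G_{\omega_2}$, which gives $\beta(\cN_1\otimes\cN_2)\le\beta(\cN_1)\beta(\cN_2)$. For the converse, take $H_1$ and $H_2$ from part~2 of Lemma~\ref{lem:dual}. The operator $H=H_1\otimes H_2$ has trace $\beta(\cN_1)\beta(\cN_2)$ and satisfies $K(H)\le\beta(\cN_1)\beta(\cN_2)I$. Part~1 of the lemma finishes the proof.
\end{proof}

\section{Trace distance and hockey-stick divergences}\label{sec:hockey}

For $\gamma\ge1$, let $E_\gamma(\rho\|\sigma)=\Tr(\rho-\gamma\sigma)_+$. The trace distance is $E_1$. Frenkel's formula~\cite{Fre}, in the form given by Hirche and Tomamichel~\cite{HT}, is
\begin{equation}\label{eq:frenkel}
D(\rho\|\sigma)=\int_1^\infty\Big(\frac1\gamma E_\gamma(\rho\|\sigma)+\frac1{\gamma^2}E_\gamma(\sigma\|\rho)\Big)d\gamma .
\end{equation}
It lets us transfer the lower bound of Theorem~\ref{thm:main} to these divergences.

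\begin{proposition}\label{prop:hockey}
The coefficient $\eta^\Delta_{E_\gamma}(\cN)$ does not depend on $\gamma\ge1$, and its supremum may be restricted to orthogonal states. Moreover,
\begin{equation}\label{eq:hockey}
\eta^\Delta_{E_1}(\cN)\ge1-\beta(\cN),\qquad\sup_{\gamma\ge1}\eta^c_{E_\gamma}(\cN)\ge1-\beta(\cN).
\end{equation}
\end{proposition}

\begin{proof}
For a Hermitian operator $X$ on $RA$, consider the scale-invariant ratio
\[
r(X)=\frac{\Tr(\cN(X))_+-\Tr(X_R)_+}{\Tr X_+-\Tr(X_R)_+}.
\]
Taking $X=\rho-\gamma\sigma$ shows that $\eta^\Delta_{E_\gamma}\le\sup_{R,X}r(X)$. Conversely, write $X=X_+-X_-$ and rescale so that $\Tr X_\pm\le1$. Enlarge $R$ by two new orthonormal vectors $f$ and $f'$, and put
\[
\rho=X_++(1-\Tr X_+)\proj f\otimes\pi,\qquad\sigma=X_-/\gamma+(1-\Tr X_-/\gamma)\proj{f'}\otimes\pi .
\]
These states are orthogonal. Their hockey-stick divergences on $RA$, $RB$, and $R$ are the corresponding terms of $r(X)$, each increased by $1-\Tr X_+$. So their conditional ratio equals $r(X)$, which proves the first two claims.

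For every pair of states and every $\gamma$, we now have
\[
E_\gamma(\cN(\rho)\|\cN(\sigma))\le\eta^\Delta_{E_1}E_\gamma(\rho\|\sigma)+(1-\eta^\Delta_{E_1})E_\gamma(\rho_R\|\sigma_R).
\]
When the denominator of the conditional ratio vanishes, this is data processing. Integrating with~\eqref{eq:frenkel} gives $\eta^\Delta_D\le\eta^\Delta_{E_1}$. The same argument for pairs with equal reference marginals gives $\eta^c_D\le\sup_\gamma\eta^c_{E_\gamma}$. Theorem~\ref{thm:main} then yields~\eqref{eq:hockey}.
\end{proof}

\begin{corollary}\label{cor:trace}
For $q\ge3$, the channel $W_q$ in~\eqref{eq:exclusion} satisfies
\begin{equation}
\eta^c_{E_1}(W_q)=\frac1{q-1},\qquad\eta^\Delta_{E_1}(W_q)=\sup_{\gamma\ge1}\eta^c_{E_\gamma}(W_q)=1 .
\end{equation}
\end{corollary}

\begin{proof}
The second statement follows from~\eqref{eq:hockey} and $\beta(W_q)=0$. For the first, let $\mathcal P$ be the dephasing channel on $A$, so that $W_q(X)=(X_R\otimes I-\mathcal P(X))/(q-1)$. If $X_R=0$, then $\|W_q(X)\|_1\le\|X\|_1/(q-1)$, with equality when $\mathcal P(X)=X$.
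\end{proof}

The complete and conditional coefficients therefore differ for the trace distance, which is faithful. Also, $\gamma\mapsto\eta^c_{E_\gamma}(W_q)$ is not nonincreasing. It follows that orthogonal states do not suffice for the complete hockey-stick coefficient. Indeed, orthogonal pairs have $E_\gamma=1$ and their outputs satisfy $E_\gamma\le E_1$, so the restricted supremum is at most $\eta^c_{E_1}$. Together with Proposition~\ref{prop:hockey}, this answers the question on orthogonal states in~\cite[Sec.~9]{HGNW} for both coefficients.

\section{Applications to quantum networks}\label{sec:apps}

\subsection{Contraction in networks}

For $\star\in\{D,\MI\}$, the network inequality of~\cite[Sec.~6.1]{HGNW} bounds the coefficient of $\cN_{F\to F'}\circ\cM_{A\to BF}$ in terms of $\eta^\Delta_D(\cN)$. By Theorem~\ref{thm:main}, it takes the form
\begin{equation}\label{eq:network}
\eta_\star(\cN\circ\cM)\le(1-\beta(\cN))\,\eta_\star(\cM_{A\to BF})+\beta(\cN)\,\eta_\star(\cM_{A\to B}),
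\end{equation}
where $\cM_{A\to B}=\Tr_F\circ\cM_{A\to BF}$. The weight is now computed by~\eqref{eq:sdp}, so the relaxation to $\alpha_+$ is no longer needed.

For two qubit depolarizing channels, apply~\eqref{eq:network} with $\cM=\cD_p\otimes\mathrm{id}$ and $\cN=\cD_p$. Since $\beta(\cD_p)=p(4-3p)/(3-2p)$, we get
\begin{equation}
\eta_D(\cD_p^{\otimes2})\le1-p^2(2-p)\,\frac{4-3p}{3-2p}.
\end{equation}
This is strictly smaller than the bound $1-p^2(2-p)$ of~\cite{HGNW} for every $0<p<1$. At $p=1/2$, the bound drops from $5/8$ to $17/32$.

\subsection{Limits on quantum memories}

Suppose two parties store a shared state in memories that apply $\cN$ and $\cM$ at each time step. The results of~\cite[Sec.~6.2]{HGNW} bound the time after which they can no longer distill entanglement or key by local operations and classical communication. Up to rounding, those times are inversely proportional to
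\[
-\ln\big[\eta_{\CMI}(\cN)\,\eta_{\CMI}(\cM)\big]=-\ln(1-\beta(\cN))-\ln(1-\beta(\cM)).
\]
They can now be computed exactly. For qubit depolarizing memories, $\beta=4p/3+O(p^2)$ while $\alpha_+=p$. As $p\to0$, the time bound is therefore $3/4$ of the Doeblin estimate. Corollary~\ref{cor:strict} also marks the limit of the method: it gives a finite time only if at least one of the two channels has a replacer component.

\section{Conclusion}\label{sec:concl}

The complete, conditional, and CMI contraction coefficients of a quantum channel are the same number, and one semidefinite program computes it. The formula also gives a dimension bound for the reference, an exact product rule, and a criterion for strict contraction. We close with some questions that it does not settle.
\begin{itemize}
\item Signed lifts characterize the completely less noisy order when the dominating channel is an erasure channel. Do they characterize it for every pair of channels?
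\item What is the exact value of $\eta_{\MI}(\cD_p)$? For qubits, is the lower bound in Proposition~\ref{prop:MI} tight?
\item The coefficient $\eta^\Delta_{E_1}$ lies between $1-\beta$ and the Doeblin bound $1-\alpha_+$ of~\cite{HGNW}. Is it also given by an SDP?
\item Our optimal ratios are approached as the CMI tends to zero. What is the best nonlinear inequality at a fixed value of the input CMI, or at a fixed marginal on $RA$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{HGNW} C.~Hirche, I.~George, T.~Nuradha, and M.~M.~Wilde, Conditional contraction coefficients and their applications to quantum networks, arXiv:2608.27171 (2026).

\bibitem{GHNW} I.~George, C.~Hirche, T.~Nuradha, and M.~M.~Wilde, Quantum Doeblin coefficients: interpretations and applications, arXiv:2503.22823 (2025).

\bibitem{CKB} C.-F.~Chen, K.~Kato, and F.~G.~S.~L.~Brand\~ao, Matrix product density operators: when do they have a local parent Hamiltonian?, arXiv:2010.14682 (2020).

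\bibitem{Hir24} C.~Hirche, Quantum Doeblin coefficients: a simple upper bound on contraction coefficients, in \emph{Proc.\ IEEE Int.\ Symp.\ Inf.\ Theory}, 557--562 (2024).

\bibitem{HRS} C.~Hirche, C.~Rouz\'e, and D.~Stilck Fran\c{c}a, On contraction coefficients, partial orders and approximation of capacities for quantum channels, \emph{Quantum} \textbf{6}, 862 (2022).

\bibitem{ZW} C.~Zhu and X.~Wang, Quantum incapacity from observable shadows, arXiv:2607.24693 (2026).

\bibitem{Hir26} C.~Hirche, Quantum estimation, channel orders, and private capacity, arXiv:2610.03706 (2026).

\bibitem{IGAMS} S.~Iyer, S.~Ghosal, R.~G.~Ahmed, A.~Meiburg, and G.~Smith, Symmetric-side channels, Fisher informations and dimensionality, arXiv:2612.21041 (2026).

\bibitem{QKD} Tight error tolerance thresholds for quantum key distribution, arXiv:2612.15380 (2026), Sec.~S5.

\bibitem{GR} L.~Gao and C.~Rouz\'e, Complete entropic inequalities for quantum Markov chains, \emph{Arch.\ Ration.\ Mech.\ Anal.} \textbf{245}, 183--238 (2022).

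\bibitem{GG} L.~Gao and J.~Guo, Tight entropy contraction beyond detailed balance, arXiv:2609.24953 (2026).

\bibitem{LR} A.~Lesniewski and M.~B.~Ruskai, Monotone Riemannian metrics and relative entropy on noncommutative probability spaces, \emph{J.\ Math.\ Phys.} \textbf{40}, 5702--5724 (1999).

\bibitem{Sid} V.~Siddhu, Entropic singularities give rise to quantum transmission, \emph{Nat.\ Commun.} \textbf{12}, 5750 (2021).

\bibitem{FF} K.~Fang and H.~Fawzi, Geometric R\'enyi divergence and its applications in quantum channel capacities, \emph{Commun.\ Math.\ Phys.} \textbf{384}, 1615--1677 (2021).

\bibitem{OP} O.~Ordentlich and Y.~Polyanskiy, Strong data processing constant is achieved by binary inputs, \emph{IEEE Trans.\ Inf.\ Theory} \textbf{68}, 1480--1481 (2022).

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, Strong data-processing inequalities for channels and Bayesian networks, in \emph{Convexity and Concentration}, 211--249, Springer (2017).

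\bibitem{Fre} P.~E.~Frenkel, Integral formula for quantum relative entropy implies data processing inequality, \emph{Quantum} \textbf{7}, 1102 (2023).

\bibitem{HT} C.~Hirche and M.~Tomamichel, Quantum R\'enyi and $f$-divergences from integral representations, \emph{Commun.\ Math.\ Phys.} \textbf{405}, 208 (2024).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer (1976).

\end{thebibliography}

\appendix

\section{Two properties of the entropy}\label{app}

The first lemma is the representation of Lesniewski and Ruskai~\cite{LR}, stated so that it covers singular states.

\begin{lemma}\label{lem:resolvent}
Let $Q_t(\rho,\sigma)=\sup_Xq_t(X;\rho,\sigma)$, with $q_t$ as in~\eqref{eq:qt}. For all states $\rho$ and $\sigma$,
\begin{equation}
D(\rho\|\sigma)=\int_0^1(1-t)\,Q_t(\rho,\sigma)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Diagonalize $\rho=\sum_ir_i\proj{u_i}$ and $\sigma=\sum_js_j\proj{v_j}$, and write $X=\sum_{i,j}x_{ij}\ket{u_i}\bra{v_j}$. Then
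\[
q_t(X;\rho,\sigma)=\sum_{i,j}\Big(2\operatorname{Re}\big[\overline{x_{ij}}\,(r_i-s_j)\langle u_i|v_j\rangle\big]-\big(tr_i+(1-t)s_j\big)|x_{ij}|^2\Big).
\]
Maximizing each term separately gives
\[
Q_t(\rho,\sigma)=\sum_{i,j}|\langle u_i|v_j\rangle|^2\frac{(r_i-s_j)^2}{tr_i+(1-t)s_j},
\]
where terms with $r_i=s_j=0$ are omitted. For $r,s\ge0$ not both zero,
\[
\int_0^1(1-t)\frac{(r-s)^2}{tr+(1-t)s}\,dt=r\ln\frac rs-r+s ,
\]
with the usual conventions at $r=0$ and $s=0$. Summing with the weights $|\langle u_i|v_j\rangle|^2$ gives $D(\rho\|\sigma)$.
\end{proof}

The second lemma gives the strength of a logarithmic singularity; compare~\cite{Sid}.

\begin{lemma}\label{lem:singular}
Let $M_0,M_1\ge0$, and let $\kappa$ be the trace of the compression of $M_1$ to $\ker M_0$. As $\eps\downarrow0$,
\begin{equation}
S(M_0+\eps M_1)=S(M_0)+\kappa\,\eps\ln(1/\eps)+O(\eps).
\end{equation}
\end{lemma}

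\begin{proof}
The eigenvalues of the Hermitian family $M_0+\eps M_1$ can be labeled so that they are analytic in $\eps$ near zero. Those that vanish at $\eps=0$ have the form $\mu_j\eps+O(\eps^2)$, where the $\mu_j$ are the eigenvalues of the compression of $M_1$ to $\ker M_0$~\cite[Ch.~II]{Kato}. Each of these contributes $\mu_j\eps\ln(1/\eps)+O(\eps)$ to the entropy. The other eigenvalues stay bounded away from zero and move by $O(\eps)$, so their contribution is $S(M_0)+O(\eps)$.
\end{proof}

\end{document}
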